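\documentclass[a4paper,reqno,oneside]{amsart}

\usepackage{amsmath,amssymb,enumerate,tikz}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}
\newtheorem*{thmone}{Theorem~\ref{thm:one}}
\newtheorem*{thmall}{Theorem~\ref{thm:all}}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Unique Hamilton circles in regular graphs]{Unique Hamilton circles in regular graphs: one end and arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a one-ended cubic graph with exactly one Hamilton circle. This answers a question of Mohar from 2007. The graph is $3$-connected, and the degree of its end can be prescribed to be any integer $k\geq 5$ or to be infinite.

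We also construct, for every $r\geq 3$, an infinite $r$-connected graph with exactly one Hamilton circle in which all vertices and all ends have degree $r$. This extends a theorem of Heuer from $r=3$ to all degrees, and so settles a second question of Mohar for every~$r$.
\end{abstract}

\maketitle

\section{Introduction}

A locally finite connected graph $G$, together with its ends, forms a compact space $|G|$, the Freudenthal compactification of $G$ \cite{diestel}. Following Diestel and K\"uhn \cite{dk}, the role of cycles is played in this space by \textit{circles}, the subspaces homeomorphic to $S^1$. A circle through all vertices of $G$ is a \textit{Hamilton circle}. If $G$ has only one end, its Hamilton circles correspond to its spanning double rays.

This paper is about regular graphs with exactly one Hamilton circle. Among finite graphs, cycles are expected to be the only examples.

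\begin{conjecture}\label{conj:sheehan}\cite{sheehan}
For $r\geq 3$, every finite Hamiltonian $r$-regular graph has at least two Hamilton cycles.
\end{conjecture}

\noindent The case $r=3$ is due to Smith (see \cite{tutte}), and Thomason \cite{thomason} proved the conjecture for all odd $r$. Thomassen \cite{thomassen} proved it for $r\geq 300$. This bound was lowered to $23$ by Haxell, Seamone and Verstra\"ete \cite{hsv}, and recently to $17$ by Liu, Liu and Ning \cite{lln}.

The two-way infinite ladder is cubic and has just one Hamilton circle, so an infinite version of Conjecture~\ref{conj:sheehan} needs a further hypothesis. The ladder has two ends, and neither contains three disjoint rays. Mohar proposed to exclude one or the other of these features. We give his two questions in the order used in \cite{pitz}. End degrees are defined in Section~2.

\begin{question}\label{q:one}\cite{mohar}
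Is there, for some $r\geq 3$, a one-ended $r$-regular graph with exactly one Hamilton circle?
\end{question}

\begin{question}\label{q:all}\cite{mohar}
Is there, for $r\geq 3$, an infinite $r$-regular graph with exactly one Hamilton circle all of whose ends have degree $r$?
\end{question}

Heuer answered Question~\ref{q:all} for $r=3$.

\begin{theorem}\label{thm:heuer}\cite[Thm.~1.11]{heuer}
Some infinite connected cubic graph, all of whose ends have vertex- and edge-degree $3$, has exactly one Hamilton circle.
\end{theorem}

Heuer's graph has continuum many ends. Pitz \cite{pitz} found such a graph with two ends, and he proved that one end is not enough.

\begin{theorem}\label{thm:pitz}\cite{pitz}
If a one-ended cubic graph has a Hamilton circle and its end has degree at most $3$, then it has a second Hamilton circle.
\end{theorem}

Miraftab and Morris \cite{mm} obtained another negative result on Question~\ref{q:one}: no one-ended vertex-transitive graph has exactly one Hamilton circle. They also gave Cayley graphs of every even degree $r\geq 4$ with exactly one Hamilton circle. These have two or infinitely many ends, each of vertex-degree $2$, so they answer neither question. To our knowledge, Question~\ref{q:one} has remained open, and so has Question~\ref{q:all} for each $r\geq 4$.

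Our first result answers Question~\ref{q:one} positively.

\begin{theorem}\label{thm:one}
For every $k\in\{5,6,7,\ldots\}\cup\{\infty\}$ there is a $3$-connected one-ended cubic graph with exactly one Hamilton circle whose end has vertex- and edge-degree~$k$.
\end{theorem}

\noindent Thus Smith's theorem does not extend to one-ended graphs, and the bound $3$ in Theorem~\ref{thm:pitz} cannot be raised to $5$. The only end degree left undecided is $4$.

Our second result extends Theorem~\ref{thm:heuer} to all degrees.

\begin{theorem}\label{thm:all}
For every $r\geq 3$ there is an infinite $r$-connected $r$-regular graph with exactly one Hamilton circle in which every end has vertex- and edge-degree $r$.
\end{theorem}

\noindent So the answer to Question~\ref{q:all} is positive for every $r$, including all those for which Conjecture~\ref{conj:sheehan} has been proved. The connectivity is the largest that an $r$-regular graph can have. By contrast, Fleischner \cite{fleischner} conjectured that no finite $4$-connected graph has exactly one Hamilton cycle.

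Section~2 fixes the notation and states three known results that we use. Theorem~\ref{thm:one} is proved in Section~3 and Theorem~\ref{thm:all} in Section~4. These two sections are independent of each other.

\section{Preliminaries}

Our terminology follows \cite{diestel}, and $\mathbb{N}=\{1,2,\ldots\}$. Graphs are simple. Multigraphs are finite and may have parallel edges, but no loops. Two parallel edges form a cycle.

For a vertex set $X$ of $G$, or a subgraph with this vertex set, $\delta(X)$ is the set of edges with exactly one endvertex in $X$. It is a \textit{cut} if $\emptyset\neq X\neq V(G)$. To \textit{shrink} $X$ means to delete the edges inside $X$ and to identify $X$ to a single vertex. All other edges keep their names, even if they become parallel. Two subgraphs \textit{agree on} an edge set if they contain the same edges from it. They \textit{agree at} a vertex $v$ if they agree on $\delta(v)$.

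A \textit{ray} is a one-way infinite path, and a \textit{double ray} is a two-way infinite path. Two rays belong to the same \textit{end} of $G$ if, for every finite $X\subseteq V(G)$, they have tails in the same component of $G-X$. The \textit{vertex-degree} of an end is the supremum of the sizes of sets of disjoint rays in it. Its \textit{edge-degree} is defined likewise with edge-disjoint rays, and is at least the vertex-degree.

We write $\overline{H}$ for the closure in $|G|$ of a subgraph $H$. The topology of $|G|$ enters our proofs only through the next two lemmas.

\begin{lemma}\label{lem:circle}\cite[Thm.~3]{klt}
The Hamilton circles of a locally finite connected graph $G$ are precisely the sets $\overline{C}$, where $C$ is a spanning $2$-regular subgraph of $G$ such that
\begin{enumerate}[\normalfont(i)]
\item every finite cut of $G$ contains a positive even number of edges of $C$, and
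\item for any two edges $e\neq e'$ of $C$, some finite cut of $G$ meets $E(C)$ in exactly $\{e,e'\}$.
\end{enumerate}
\end{lemma}

If $G$ has one end, then $|G|$ is its one-point compactification. This gives the following well-known description; see \cite{mm,pitz}.

\begin{lemma}\label{lem:doubleray}
The Hamilton circles of a locally finite connected one-ended graph are precisely the closures of its spanning double rays.
\end{lemma}

The last lemma is witnessed by the Tutte fragment with its three leaves identified. The Hamilton cycles of that graph are listed in \cite{pitz}; see also \cite[Lemma~5.1]{heuer}.

\begin{lemma}\label{lem:tutte}\cite{tutte}
There is a finite $3$-connected cubic Hamiltonian graph $T$ with an edge that lies on every Hamilton cycle of $T$.
\end{lemma}

\section{One-ended cubic graphs with a unique Hamilton circle}

The graphs for Theorem~\ref{thm:one} consist of a sequence of small cells. We show that a spanning double ray cannot turn back inside any cell after the first. Both of its tails must therefore run through the cells in increasing order, and there is only one way for them to do so without missing a cell.

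Let $S\subseteq\{4,5,\ldots\}$, and let
\[
f\colon\mathbb{N}\longrightarrow\mathbb{N}\setminus\bigl(S\cup\{1,2,3\}\bigr)
\]
be a bijection. We call $(S,f)$ \textit{admissible} if $f(n)\geq n+3$ for all $n$, and $f(n)-n$ is odd for infinitely many $n$. The simplest example is $S=\emptyset$ with $f(n)=n+3$.

For an admissible pair we define a graph $G(S,f)$, starting from the following disjoint \textit{cells}.
\begin{itemize}
\item $Z_0$ is a cycle $z_1z_2z_3z_4z_5z_1$.
\item For $n\in\mathbb{N}\setminus S$, the cell $Z_n$ is a cycle $a_nb_nc_nd_na_n$.
\item For $n\in S$, the cell $Z_n$ is a single vertex with the three names $a_n=b_n=d_n$.
\end{itemize}
We add the edges
\[
z_1c_1,\quad z_2a_1,\quad z_3a_2,\quad z_4c_2,\quad z_5c_3,
\qquad\text{and}\qquad
b_na_{n+2},\quad d_nc_{f(n)}\quad(n\in\mathbb{N}),
\]
which we call \textit{links}; see Figure~\ref{fig:five}. A link between $Z_m$ and $Z_n$ with $m<n$ is an \textit{exit} of $Z_m$ and an \textit{entrance} of $Z_n$. Its \textit{upper} endvertex is the one in $Z_n$. The links $z_2a_1$, $z_3a_2$ and $b_na_{n+2}$ are called \textit{short}.

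Let $n\geq 1$. The cell $Z_n$ has two exits, at $b_n$ and $d_n$, and a short entrance at $a_n$. If $n\notin S$, it has exactly one further entrance, at $c_n$, and otherwise it has none. Hence $G(S,f)$ is a connected cubic graph.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.92,v/.style={circle,fill,inner sep=1.3pt},h/.style={line width=1.5pt},font=\scriptsize]
\foreach \i/\y in {2/1.6,1/0.8,5/0,4/-0.8,3/-1.6}{\node[v] (z\i) at (0,\y) {};}
\foreach \n/\s in {1/1,2/-1,3/1,4/-1,5/1,6/-1,7/1,8/-1}{
\node[v] (a\n) at (1.3*\n-0.2,1.6*\s) {};
\node[v] (b\n) at (1.3*\n+0.6,1.6*\s) {};
\node[v] (c\n) at (1.3*\n-0.2,0.8*\s) {};
\node[v] (d\n) at (1.3*\n+0.6,0.8*\s) {};
\draw (a\n)--(b\n);
\draw[h] (a\n)--(d\n)--(c\n)--(b\n);}
\draw[h] (a1)--(z2)--(z1)--(z5)--(z4)--(z3)--(a2);
\draw (z2) to[bend right=55] (z3);
\draw (z1)--(c1) (z4)--(c2) (z5)--(c3);
\foreach \n/\m in {1/3,2/4,3/5,4/6,5/7,6/8}{\draw[h] (b\n)--(a\m);}
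\foreach \n/\m in {1/4,2/5,3/6,4/7,5/8}{\draw (d\n)--(c\m);}
\draw[h] (b7)--(11.4,1.6) (b8)--(11.4,-1.6);
\draw (d6)--(11.4,0.75) (d7)--(11.4,-0.08) (d8)--(11.4,-0.59);
\node at (11.9,0) {$\cdots$};
\node[above] at (z2) {$z_2$}; \node[left] at (z1) {$z_1$};
\node[left] at (z5) {$z_5$}; \node[left] at (z4) {$z_4$};
\node[below] at (z3) {$z_3$};
\node[above] at (a1) {$a_1$}; \node[above] at (b1) {$b_1$};
\node[below] at (c1) {$c_1$}; \node[above right] at (d1) {$d_1$};
\node[below] at (a2) {$a_2$}; \node[below] at (b2) {$b_2$};
\node[above] at (a3) {$a_3$}; \node[below] at (a4) {$a_4$};
\end{tikzpicture}
\caption{The graph $G(S,f)$ for $S=\emptyset$ and $f(n)=n+3$. Its only spanning double ray is drawn in bold.}
\label{fig:five}
\end{figure}

We first determine the ends and the connectivity of these graphs.

\begin{lemma}\label{lem:structure}
If $(S,f)$ is admissible, then $G=G(S,f)$ is $3$-connected and has exactly one end. This end has vertex- and edge-degree $5+|S|$.
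\end{lemma}

\begin{proof}
Let $U_n$ be the vertex set of $Z_0\cup\dots\cup Z_n$. In $G-U_n$ the short links connect all cells of even index, and also all cells of odd index. Some link $d_mc_{f(m)}$ with $m>n$ joins these two classes. So $G-U_n$ is connected. As the finite sets $U_n$ exhaust $V(G)$, the graph has exactly one end.

Counting entrances and exits gives $|\delta(U_n)|=5+|S\cap\{1,\ldots,n\}|$. Every ray meets $\delta(U_n)$ for all large $n$, so the edge-degree of the end is at most $5+|S|$. For the lower bound, take the rays $z_2a_1b_1a_3b_3\ldots$ and $z_3a_2b_2a_4b_4\ldots$, where $a_nb_n$ is read as one vertex if $n\in S$, together with the rays
\[
c_m\,d_m\,c_{f(m)}\,d_{f(m)}\,c_{f(f(m))}\,d_{f(f(m))}\ldots
\qquad\text{for } m\in\{1,2,3\}\cup f(S).
\]
Since $f$ is injective and its image avoids $\{1,2,3\}\cup S$, the elements of this set have disjoint forward orbits under $f$. So we have found $5+|S|$ disjoint rays. Prolonging those with $m=1,2,3$ to $z_1,z_4,z_5$, we also obtain five disjoint rays starting in $Z_0$.

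In a cubic graph, edge-disjoint paths between two vertices are internally disjoint. So it remains to prove that $G$ is $3$-edge-connected. As $G$ is one-ended, every finite cut has a finite side $X$. If $X\supseteq V(Z_0)$, the five rays give $|\delta(X)|\geq 5$. If $X$ lies within one cell, then it spans a forest or a cycle of length at least $4$, and so $|\delta(X)|\geq 3$.

In the remaining case let $m<n$ be the least and the greatest index of a cell meeting $X$. Then $\delta(X)$ contains two edges of $Z_n$ or both exits of $Z_n$. It also contains an edge of $Z_m$ or an entrance of $Z_m$. Again $|\delta(X)|\geq 3$.
\end{proof}

The next lemma is the reason for attaching the two entrances of a $4$-cycle at opposite vertices.

\begin{lemma}\label{lem:noturn}
Let $H$ be a spanning double ray of $G(S,f)$, and let $e\in E(H)$ be a link. Then the ray of $H-e$ starting at the upper endvertex of $e$ visits cells in increasing order of their indices.
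\end{lemma}

\begin{proof}
It suffices to show that if we follow $H$ into a cell $Z_n$ along an entrance, then we next leave $Z_n$ along an exit. This is clear for $n\in S$, where there is only one entrance. Let $n\notin S$, and suppose that we leave along the other entrance. Then $H$ contains both entrances and one of the paths $a_nb_nc_n$ and $a_nd_nc_n$. This accounts for both edges of $H$ at $a_n$ and at $c_n$. The fourth vertex of $Z_n$ has only one neighbour other than $a_n$ and $c_n$. So it cannot have degree $2$ in $H$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:unique}
If $(S,f)$ is admissible, then $G(S,f)$ has exactly one spanning double ray.
\end{lemma}

\begin{proof}
The short links, the path $z_2z_1z_5z_4z_3$ and the paths $a_nd_nc_nb_n$ for $n\notin S$ form a spanning double ray $C$. Let $H$ be any spanning double ray.

Since $Z_0$ is finite, $H$ contains at least two exits of $Z_0$. Suppose that it contains three, and let $e$ be the middle one in their order along $H$. Then both rays of $H-e$ meet $Z_0$, contrary to Lemma~\ref{lem:noturn}. Hence $H$ consists of a Hamilton path $P$ of $Z_0$, two exits of $Z_0$, and two rays outside $Z_0$. By Lemma~\ref{lem:noturn}, each of these rays visits cells in increasing order.

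All entrances of $Z_1$ and $Z_2$ come from $Z_0$. So one of the rays starts in $Z_1$ and the other in $Z_2$. Thus $P$ has one endvertex in $\{z_1,z_2\}$ and the other in $\{z_3,z_4\}$. The endvertices of a Hamilton path of a cycle are adjacent, so they are $z_2$ and $z_3$. Therefore $P=z_2z_1z_5z_4z_3$, and the following statement holds for $n=1$:
\begin{equation}\label{eq:ind}
\text{$Z_n$ and $Z_{n+1}$ are entered along their short entrances, by different rays.}\tag{$*$}
\end{equation}

Assume \eqref{eq:ind} for some $n$. Let $R$ be the ray that uses the short entrance of $Z_n$, and let $R'$ be the other one. The short entrance of $Z_{n+1}$ comes from $Z_{n-1}$, and both exits of $Z_{n+1}$ lead to cells of index at least $n+3$. So $R'$ misses both $Z_n$ and $Z_{n+2}$. Hence $R$ covers $Z_n$ and later visits $Z_{n+2}$. As $f(n)\geq n+3$, it must leave $Z_n$ along $b_na_{n+2}$. This proves \eqref{eq:ind} for $n+1$.

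The same argument shows that, for $n\notin S$, the ray $R$ traverses $Z_n$ in a Hamilton path from $a_n$ to $b_n$. The only such path is $a_nd_nc_nb_n$. By induction, $H=C$.
\end{proof}

It remains to choose $S$ and $f$. We restate the theorem for convenience.

\begin{thmone}
For every $k\in\{5,6,7,\ldots\}\cup\{\infty\}$ there is a $3$-connected one-ended cubic graph with exactly one Hamilton circle whose end has vertex- and edge-degree~$k$.
\end{thmone}

\begin{proof}
By Lemmas~\ref{lem:doubleray}, \ref{lem:structure} and~\ref{lem:unique}, it suffices to find an admissible pair with $5+|S|=k$. Let $S$ consist of the first $k-5$ positive multiples of $4$, or of all of them if $k=\infty$. Let $g$ be the increasing bijection from $\mathbb{N}$ to $\mathbb{N}\setminus(S\cup\{1,2,3\})$. Then $g(n)\geq n+3$ for all $n$.

If $k=\infty$, then $g(n)-n$ tends to infinity in steps of $0$ or $1$, so we can take $f=g$. If $k$ is finite, then $g(n)-n=k-2$ for all large $n$, so $f=g$ also works for odd $k$. For even $k$ we have $4\in S$, and hence $g(n)\geq n+4$ for all $n$. Here we set $f(2i-1)=g(2i)$ and $f(2i)=g(2i-1)$ for all $i\in\mathbb{N}$. Then $f(n)\geq n+3$ for all $n$, and for large $n$ the difference $f(n)-n$ is one of the odd numbers $k-1$ and $k-3$.
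\end{proof}

\section{Graphs of arbitrary degree with a unique Hamilton circle}

Throughout this section $r\geq 3$ is fixed. The overall scheme is Heuer's \cite{heuer}. Vertices are replaced again and again by copies of one finite graph, and the restrictions imposed by later copies determine the route through earlier ones. For $r=3$ parity forces a Hamilton circle to pass through each copy only once. For larger $r$ this has to be built into the finite graph, which must also contain enough disjoint paths. We construct it from the Tutte fragment, using Meredith's idea \cite{meredith} of multiplying the edges of a cubic graph and then replacing vertices by copies of $K_{r,r-1}$.

Let $P$ and $Q$ be disjoint $r$-regular multigraphs, with $v\in V(P)$ and $q\in V(Q)$. To \textit{substitute $(Q,q)$ at $v$}, we choose a bijection between $\delta(v)$ and $\delta(q)$, delete $v$ and $q$, and merge each pair of matched edges $xv$ and $qy$ into one edge $xy$. We regard these three edges as the same edge. Then $P$ is recovered from the new multigraph by shrinking $V(Q-q)$, and $Q$ is recovered by shrinking $V(P-v)$.

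Suppose that Hamilton cycles of $P$ and $Q$ are given, and that the bijection matches their edges at $v$ and $q$. Then the two cycles combine to a Hamilton cycle of the new multigraph, and we say that we substitute \textit{along} them.

A \textit{piece} is a pair $(Q,q)$, where $Q$ is an $r$-regular $r$-edge-connected multigraph and $q$ is a vertex of $Q$, the \textit{root}. Note that $Q-q$ is connected, since each of its components sends at least $r$ edges to $q$. A \textit{tour} of $(Q,q)$ is a connected spanning subgraph in which all vertices other than $q$ have degree $2$. The degree of $q$ in a tour is positive and even. We call the piece \textit{tight} if all its tours are Hamilton cycles.

\begin{lemma}\label{lem:subst}
Let $(P,p)$ and $(Q,q)$ be pieces, and let $P'$ arise from $P$ by substituting $(Q,q)$ at a vertex $v\neq p$.
\begin{enumerate}[\normalfont(i)]
\item $(P',p)$ is a piece.
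\item Every tour of $(P',p)$ induces a tour of $(Q,q)$. If $(Q,q)$ is tight, it also induces a tour of $(P,p)$. In particular, $(P',p)$ is tight if both given pieces are.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=V(Q-q)$ and $W'=V(P-v)$, and consider a cut $\delta(X)$ of $P'$. If $W$ or $W'$ lies on one side of it, then it is a cut of $P$ or of $Q$, and so has at least $r$ edges. Otherwise let $m$ be the number of its edges inside $W$. In $Q$ we have
\[
2m+r=|\delta(W\cap X)|+|\delta(W\setminus X)|\geq 2r,
\]
so $m\geq r/2$. In the same way the cut has at least $r/2$ edges inside $W'$. This proves~(i).

Shrinking $W'$ turns a tour of $(P',p)$ into a tour of $(Q,q)$. If $(Q,q)$ is tight, the tour therefore has exactly two edges in $\delta(W)$. Shrinking $W$ then turns it into a tour of $(P,p)$ with the same degree at $p$. This proves~(ii).
\end{proof}

Our first step is a piece that excludes a single edge at its root.

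\begin{lemma}\label{lem:forbid}
There is a tight piece $(Q,q)$ that has a Hamilton cycle and an edge $e^*\in\delta(q)$ that lies in no tour.
\end{lemma}

\begin{proof}
Write $K_{3,3}$ as the cycle $qxywy'x'q$ with the chords $qw$, $xy'$ and $x'y$, and let $e^*=qw$. Let $T$ be as in Lemma~\ref{lem:tutte}, let $e$ be an edge on all its Hamilton cycles, and let $t$ be an endvertex of $e$. Substitute copies of $(T,t)$ at $y$ and at $y'$, along the given $6$-cycle and a Hamilton cycle of $T$, so that $e$ is matched with $yw$ and $y'w$, respectively. Let $Y$ and $Y'$ be the vertex sets that replace $y$ and $y'$.

The resulting cubic graph $Q_0$ is $3$-edge-connected, by Lemma~\ref{lem:subst}(i) for degree $3$. It has a Hamilton cycle $C$ that avoids $e^*$, and $C$ has even length because $Q_0$ is cubic. Set
\[
\alpha=\lfloor (r-1)/2\rfloor,\qquad \beta=\lceil (r-1)/2\rceil .
\]
Obtain $Q$ from $Q_0$ by replacing the edges of $C$ alternately by $\alpha$ and by $\beta$ parallel edges. Then $Q$ is $r$-regular and Hamiltonian.

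We check that every cut $\delta(X)$ of $Q$ has at least $r$ edges. If $C$ crosses it at least four times, then it has at least $4\alpha\geq r$ edges. Otherwise $C$ crosses it twice, and $X$ is the vertex set of a subpath of $C$. In $Q_0$ the cut has at least three edges, and its size has the parity of $|X|$. If $|X|$ is odd, the two edges of $C$ have multiplicities $\alpha$ and $\beta$, so the cut has at least $\alpha+\beta+1=r$ edges in $Q$. If $|X|$ is even, the cut contains at least two chords of $C$, so it has at least $2\alpha+2\geq r$ edges in $Q$. Hence $(Q,q)$ is a piece.

Let $H$ be a tour of $(Q,q)$. It contains no two parallel edges that avoid $q$, since these would form a component of $H$. No edge of $\delta(Y)$ is incident with $q$, so $H$ has at most three edges in $\delta(Y)$. Their number is positive and even, and hence equal to $2$. Thus $H$ induces a Hamilton cycle of $T$, which must contain $e$. So $H$ has an edge from $w$ to $Y$. Likewise it has an edge from $w$ to $Y'$, and therefore $e^*\notin E(H)$.

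All edges of $H$ at $q$ now lead to $x$ or $x'$. If $q$ had degree at least $4$ in $H$, then $\{q,x,x'\}$ would span a component of $H$, which is impossible. So $(Q,q)$ is tight.
\end{proof}

Next we build the finite graph that will be iterated. Further copies of it will be substituted at the vertices of the set $A$ below.

\begin{lemma}\label{lem:gadget}
There is a finite simple $r$-regular graph $F$ with a vertex $p$, a non-empty set $A\subseteq V(F-p)$ and a Hamilton cycle $C_F$ such that the following hold.
\begin{enumerate}[\normalfont(i)]
\item $A\cup\{p\}$ is independent, and $F-(A\cup\{p\})$ is connected.
\item Every vertex $u\neq p$ is joined to $p$ by $r$ internally disjoint paths.
\item Let $H$ be a spanning subgraph of $F$ that has degree $2$ at every vertex outside $A\cup\{p\}$ and has at least two edges in every cut of $F$. Then $H$ agrees with $C_F$ at $p$.
\item If such a subgraph $H$ also agrees with $C_F$ at every vertex of $A$, then $H=C_F$.
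\end{enumerate}
\end{lemma}

\begin{proof}
Start with two vertices, one of them the root $p$, joined by parallel edges $e_1,\ldots,e_r$. This is a tight piece, and $e_1,e_2$ form a Hamilton cycle of it. For $i=3,\ldots,r$ in turn, substitute a copy of the piece from Lemma~\ref{lem:forbid} at the current endvertex of $e_i$ other than $p$. Do this along the current Hamilton cycle and a Hamilton cycle of the copy, and match $e_i$ with $e^*$. This is possible because neither $e_i$ nor $e^*$ lies on the respective cycle.

By Lemma~\ref{lem:subst}, we end with a tight piece $(P,p)$ in which no tour contains any of $e_3,\ldots,e_r$. So every tour of $(P,p)$ is a Hamilton cycle through $e_1$ and $e_2$. Let $C_P$ be the Hamilton cycle that we have constructed, and orient it cyclically.

Now replace every vertex $v\neq p$ of $P$ by a copy $K_v$ of $K_{r,r-1}$. Call the $r$ vertices of its larger class \textit{outer} and the other $r-1$ vertices \textit{inner}. Attach the $r$ edges of $P$ at $v$ to distinct outer vertices of $K_v$. This gives a simple $r$-regular graph $F$. Any two outer vertices of $K_v$ are joined by a Hamilton path of $K_v$, so $C_P$ extends to a Hamilton cycle $C_F$ of $F$.

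Let $o_v$ be the outer vertex of $K_v$ incident with the edge of $C_P$ that leaves $v$. Let $i_v$ be the inner vertex adjacent to $o_v$ on $C_F$. We define $A$ as the set of all inner vertices other than the vertices $i_v$. It is non-empty since $r\geq 3$.

(i) The neighbours of $p$ and of the inner vertices are all outer, so $A\cup\{p\}$ is independent. Each $K_v-A$ is a star with centre $i_v$, and $P-p$ is connected. Hence $F-(A\cup\{p\})$ is connected.

(ii) Let $u\in V(K_v)$, and take $r$ edge-disjoint $p$--$v$ paths in $P$. A vertex $w\notin\{p,v\}$ lies on at most $\lfloor r/2\rfloor\leq r-1$ of them. Their edges at $w$ are attached to distinct outer vertices of $K_w$, so we can route them disjointly through $K_w$, using one inner vertex each. We obtain $r$ paths in $F$ that start at $p$, are otherwise disjoint, and meet $K_v$ only in their last vertices. These last vertices are the $r$ outer vertices of $K_v$. If $u$ is inner, extend each path by one edge to $u$. If $u$ is outer, extend the $r-1$ paths that do not end in $u$ to $u$ through distinct inner vertices.

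(iii) Adding up the degrees of the outer vertices of $K_v$ gives
\[
2r=|E(H)\cap\delta(K_v)|+\sum_{u\text{ inner in }K_v}d_H(u).
\]
Each of the $r$ terms on the right counts the edges of $H$ in a cut of $F$, so each is at least $2$. Hence all of them are equal to $2$. Since $H$ is connected, its edges in $E(P)$ form a tour of $(P,p)$. This tour is a Hamilton cycle of $P$ through $e_1$ and $e_2$.

(iv) The cycle $C_F$ has no edge from $o_v$ to $A$, so neither has $H$. Thus $H$ contains both remaining edges at $o_v$, one of which is the edge of $C_P$ that leaves $v$. By (iii) it also contains the edge of $C_P$ that leaves $p$. So the Hamilton cycle of $P$ induced by $H$ is $C_P$. Now $H$ and $C_F$ agree on all edges except possibly those at the vertices $i_v$. Each outer vertex is incident with exactly one such edge, and it has degree $2$ in both $H$ and $C_F$. Hence $H=C_F$.
\end{proof}

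We can now prove the second theorem, which we restate first.

\begin{thmall}
For every $r\geq 3$ there is an infinite $r$-connected $r$-regular graph with exactly one Hamilton circle in which every end has vertex- and edge-degree $r$.
\end{thmall}

\begin{proof}
Let $F$, $p$, $A$ and $C_F$ be as in Lemma~\ref{lem:gadget}. We define finite simple $r$-regular graphs $G_n$ with Hamilton cycles $C_n$ and sets $A_n$ of \textit{active} vertices. Let $G_0$ be the complete graph on $r+1$ vertices, let $C_0$ be any Hamilton cycle of it, and let $A_0=V(G_0)$.

To obtain $G_{n+1}$ and $C_{n+1}$, substitute a copy $F_v$ of $F$, rooted at its copy of $p$, at each $v\in A_n$ in turn, along $C_n$ and $C_F$. The vertices of $F_v$ that correspond to $A$ are the \textit{children} of $v$. Let $B_v$ be the set of its other non-root vertices. The set $A_{n+1}$ consists of the children of all vertices in $A_n$.

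By Lemma~\ref{lem:gadget}(i), all neighbours in $G_{n+1}$ of a child of $v$ lie in $B_v$. So $A_{n+1}$ is independent, and every edge of $G_n$ has become an edge of $G_{n+1}-A_{n+1}$, after which its endvertices never change. Therefore the increasing union
\[
G=\bigcup_{n\geq 1}(G_n-A_n)
\]
is an infinite simple $r$-regular graph with edge set $\bigcup_n E(G_n)$. The sets $B_v$ partition its vertex set.

For an active vertex $v$, let $D_v$ be the union of the sets $B_u$, where $u$ ranges over $v$ and all its descendants. The construction gives the following two facts.
\begin{enumerate}[(a)]
\item Shrinking in $G$ each of the sets $D_v$ with $v\in A_n$ yields $G_n$. In particular, $|\delta(D_v)|=r$.
\item Shrinking in $G$ the set $V(G)\setminus D_v$, and the set $D_u$ for each child $u$ of $v$, yields~$F_v$.
\end{enumerate}

\begin{claim}\label{cl:conn}
Each graph $G[D_v]$ is connected, and $G$ is $r$-connected.
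\end{claim}

By Lemma~\ref{lem:gadget}(i), each $G[B_v]$ is connected. If $u$ is a child of $v$, then the edges of $F_v$ at $u$ join $B_v$ to $B_u$ in $G$. So $G[D_v]$ is connected.

We show by induction that each $G_n$ is $r$-connected. This is true for $G_0$. Let $J'$ arise from a simple $r$-regular $r$-connected graph $J$ by substituting $(F,p)$ at $v$, and let $X$ be a set of at most $r-1$ vertices of $J'$. If $X$ avoids $F-p$, then $J'-X$ is connected, because both $J-X$ and $F-p$ are. Otherwise $X$ has at most $r-2$ vertices in $J-v$, so $J-v-X$ is connected. By Lemma~\ref{lem:gadget}(ii), each vertex $u\notin X$ of $F-p$ sends $r$ paths to $J-v$ that pairwise share only $u$. One of them avoids $X$. So $J'-X$ is connected in this case too.

Now let $X$ be a set of at most $r-1$ vertices of $G$, and let $x,y\in V(G)\setminus X$. For large $n$ all these vertices lie in $G_n-A_n$, and $G_n-X$ contains an $x$--$y$ path. By (a) and the connectedness of the graphs $G[D_v]$, it expands to an $x$--$y$ path in $G-X$. This proves Claim~\ref{cl:conn}.

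\begin{claim}\label{cl:ends}
Every end $\omega$ of $G$ has vertex- and edge-degree $r$.
\end{claim}

For $n\geq 1$, deleting the finite set $V(G_n)\setminus A_n$ from $G$ leaves exactly the components $G[D_v]$ with $v\in A_n$. Let $v_n\in A_n$ be such that the rays of $\omega$ have tails in $D_{v_n}$. Then $v_{n+1}$ is a child of $v_n$, and $\bigcap_n D_{v_n}=\emptyset$. So each ray of $\omega$ meets $\delta(D_{v_n})$ for all large $n$. Hence the edge-degree of $\omega$ is at most $r$.

By Lemma~\ref{lem:gadget}(ii), the graph $F_{v_n}$ has $r$ internally disjoint paths from its root to $v_{n+1}$. By (b) and Claim~\ref{cl:conn}, their interiors expand to $r$ disjoint paths in $G[D_{v_n}\setminus D_{v_{n+1}}]$. These connect the $r$ edges of $\delta(D_{v_n})$ to the $r$ edges of $\delta(D_{v_{n+1}})$. Concatenating them for all $n\geq 1$ gives $r$ disjoint rays, each with a tail in every $D_{v_n}$. As the sets $V(G_n)\setminus A_n$ exhaust $V(G)$, these rays belong to $\omega$. This proves Claim~\ref{cl:ends}.

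\medskip
Let $C$ be the spanning subgraph of $G$ with edge set $\bigcup_n E(C_n)$.

\begin{claim}\label{cl:ham}
$\overline{C}$ is the only Hamilton circle of $G$.
\end{claim}

We have $E(C)\cap E(G_n)=E(C_n)$ for all $n$, so $C$ is $2$-regular. We verify the two conditions of Lemma~\ref{lem:circle}. A finite cut of $G$ is contained in some $E(G_n)$. It then has no edge in any of the connected graphs $G[D_v]$ with $v\in A_n$, so by (a) it is a cut of $G_n$. Hence it contains a positive even number of edges of $C$. Any two edges $e,e'$ of $C$ lie on a common cycle $C_n$. The two components of $C_n-e-e'$ define a cut of $G_n$. By (a) this is a finite cut of $G$, and it meets $E(C)$ in exactly $\{e,e'\}$. So $\overline{C}$ is a Hamilton circle.

Now let $H$ be any subgraph of $G$ such that $\overline{H}$ is a Hamilton circle. For an active vertex $v$, let $H_v$ be the spanning subgraph of $F_v$ with edge set $E(H)\cap E(F_v)$. By (b), every cut of $F_v$ is a finite cut of $G$. So Lemma~\ref{lem:circle} shows that $H_v$ satisfies the hypothesis of Lemma~\ref{lem:gadget}(iii). It follows that $H$ and $C$ agree on $\delta(D_v)$.

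This holds for every active vertex, and in particular for the children of $v$. Lemma~\ref{lem:gadget}(iv) now shows that $H$ and $C$ agree on all of $E(F_v)$. Every edge of $G$ belongs to some $F_v$, so $H=C$. This proves Claim~\ref{cl:ham} and the theorem.
\end{proof}

\begin{remark}
Three cases are not covered by these constructions. First, we do not know whether a one-ended cubic graph with end degree $4$ can have exactly one Hamilton circle, a case already raised by Pitz \cite{pitz}. Second, we have no one-ended example of degree $r\geq 4$. Third, the graphs of Theorem~\ref{thm:all} have continuum many ends, and for $r\geq 4$ we do not know whether finitely many ends suffice, as they do for $r=3$ by \cite{pitz}.
\end{remark}

\end{document}
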